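\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Tr}{\operatorname{Tr}_S}
\newcommand{\HH}{\mathbb H}
\newcommand{\J}{\mathcal J}

\begin{document}
\title{A Sharp Lower Bound for the Holographic Markov Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W\subset\HH^3$ be a region with area-minimizing boundary, cut in two by a compact least-area cross-section of area $a$. We prove that each half fails to minimize perimeter by at least $\Phi(a)$, the amount computed on the catenoid whose waist disk has area $a$. Equality occurs only for the catenoid, and nothing is assumed at infinity. In holographic terms, the reflected entropy and the mutual information in vacuum $\mathrm{AdS}_4$ satisfy
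\[
S_R-I\geq2\Phi(S_R/2),
\]
with equality for two round disks. We also prove that the $\mathrm{AdS}_3$ bound of Hayden, Parrikar, and Sorce persists in the presence of matter, and that in hyperbolic spaces of dimension at most seven the gap $S_R-I$ controls the measure of the boundary of the cross-section.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

The Ryu--Takayanagi formula turns questions about entanglement into questions about minimal hypersurfaces \cite{RT}. Let $X$ be a time-symmetric slice of an asymptotically anti-de Sitter spacetime, and use units in which the curvature radius and $4G_N$ equal one. The entropy of a subset $A$ of the boundary at infinity is the renormalized area $|\partial E_A|$, where $E_A\subset X$ is a region of least perimeter with trace $A$ at infinity. Given disjoint sets $A$ and $B$, put $W=E_{A\cup B}$, and let $\sigma$ be a hypersurface of least area separating $A$ from $B$ inside $W$ \cite{UT}. The mutual information and the reflected entropy \cite{DF} are
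\[
 I=|\partial E_A|+|\partial E_B|-|\partial W|,\qquad S_R=2|\sigma|.
\]
A cut-and-paste argument gives $S_R\geq I$; see \cite{UT}. Akers and Rath related the difference $S_R-I$ to tripartite entanglement \cite{AR}.

Hayden, Parrikar, and Sorce named this difference the Markov gap \cite{HPS}. When $X$ is a hyperbolic surface and $\sigma$ has $N$ endpoints on $\partial W$, they proved
\begin{equation}
 S_R-I\geq2N\log2.
 \label{eq:HPS}
\end{equation}
Their proof uses hyperbolic trigonometry. They gave evidence that \eqref{eq:HPS} survives the addition of matter, and they raised the problem of extending it to higher dimensions. To our knowledge, both questions have remained open. We answer them for time-symmetric slices, the second one in hyperbolic spaces of dimension at most seven. In $\HH^3$ we obtain the optimal inequality.

Our method comes from the extrinsic Penrose inequality. Eichmair and Koerber proved that inequality in $\mathbb R^3$ by minimizing a capillary energy and following the minimizers as the contact angle varies \cite{EK}. He and Li later used the resulting energy profile in Riemannian three-manifolds \cite{HeLi}. Caiyan Li removed the horizon and allowed arbitrary further ends \cite{Li}. The idea in \cite{Li} is to pass to a complementary set, on which the capillary energy becomes a convex combination of the relative and the full perimeter. The ambient isoperimetric inequality then gives bounded minimizers, whatever the geometry at infinity. We apply this idea inside $W$. The link with the present problem is that the Markov gap dominates the integral, over the contact parameter, of the area wetted by the capillary minimizers.

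Let $X$ be a complete oriented Riemannian manifold of dimension $n+1\leq7$. We write $P(E;O)$ for the perimeter of $E$ in an open set $O$. A \emph{bounded modification} of $E$ is a set $E'$ of locally finite perimeter such that $E\triangle E'$ is bounded.

\begin{definition}
\label{def:excess}
The \emph{perimeter excess} of a set $E\subset X$ of locally finite perimeter is
\[
 \delta(E)=\sup\{P(E;B_r)-P(E';B_r):r>0,\ E\triangle E'\Subset B_r\}\in[0,\infty],
\]
where the balls $B_r$ have a fixed center.
\end{definition}

\begin{definition}
\label{def:partition}
A \emph{minimal partition} consists of a set $W\subset X$ with $\delta(W)=0$ and a decomposition $W=W_A\sqcup W_B$ such that $W_A$ minimizes $P(\,\cdot\,;W)$ among its bounded modifications in $W$. We take $W$ open and put
\[
 S=\partial W,\qquad \sigma=\overline{\partial W_A\cap W}.
\]
\end{definition}

The wall $S$ is a smooth minimal hypersurface. The cross-section $\sigma$ is a smooth minimal hypersurface meeting $S$ orthogonally along $\partial\sigma$; see \cite{Gruter,CEL}.

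In the holographic setting, $\sigma$ cuts $W$ into a minimal partition, and
$|\partial W_A|+|\partial W_B|=|\partial W|+2|\sigma|$. Every bounded modification of $W_A$ is a competitor for $E_A$, and similarly for $B$. Hence
\begin{equation}
 S_R-I=\bigl(|\partial W_A|-|\partial E_A|\bigr)+\bigl(|\partial W_B|-|\partial E_B|\bigr)
 \geq\delta(W_A)+\delta(W_B).
 \label{eq:gap-excess}
\end{equation}
We shall estimate $\delta(W_A)$. This avoids renormalization, and the same estimates hold for $W_B$ by symmetry.

For $\rho,a>0$, define
\begin{equation}
 m(\rho)=(\rho+2\pi)\sqrt{\rho^2+4\pi\rho},\qquad
 \Phi(a)=\int_a^\infty\left[\left(1-\frac{m(a)^2}{m(\rho)^2}\right)^{-1/2}-1\right]d\rho.
 \label{eq:Phi}
\end{equation}
By Lemma~\ref{lem:Phi}, the equation $\Phi(a)=a$ has exactly one positive solution $a_*$. Numerically, $a_*\approx2.4$. We also set
\[
 \kappa=\frac{\sqrt\pi\,\Gamma(3/4)}{\Gamma(1/4)}\approx0.599.
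\]
A \emph{catenoid} is a complete connected minimal annulus in $\HH^3$ invariant under the rotations about a geodesic. Its \emph{waist disk} is the totally geodesic disk spanning its shortest orbit.

\begin{theorem}
\label{thm:main}
Let $W=W_A\sqcup W_B$ be a minimal partition in $\HH^3$ whose cross-section $\sigma$ is compact and has area $a>0$. Then
\begin{equation}
 \delta(W_A)\geq\Phi(a).
 \label{eq:main}
\end{equation}
Moreover, $a\geq a_*$, $\Phi(a)\geq a_*$, and $\Phi(a)>(1-\kappa)a$. If equality holds in \eqref{eq:main}, then a component of $S$ is a catenoid and $\sigma$ is its waist disk. Conversely, equality holds when $W$ is a solid catenoid cut along its waist disk.
\end{theorem}

Thus, in vacuum $\mathrm{AdS}_4$, whenever the cross-section is compact and nonempty,
\begin{equation}
 S_R-I\geq2\Phi(S_R/2)\geq2a_*,\qquad I<\kappa S_R.
 \label{eq:holographic}
\end{equation}
Two round disks show that the function $\Phi$ and the constants $a_*$ and $\kappa$ are optimal; see Remark~\ref{rem:optimal}. In particular, the constant $1$ in $I\leq S_R$ is not the right one for separated regions in this dimension.

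Our second result extends \eqref{eq:HPS} in its original form, as a bound by the size of $\partial\sigma$. Here $\sigma$ may be noncompact.

\begin{theorem}
\label{thm:other}
Let $W=W_A\sqcup W_B$ be a minimal partition in $X$.
\begin{enumerate}
 \item[(i)] If $X$ is a surface with Gauss curvature $K\geq-1$ and $\partial\sigma$ consists of $N<\infty$ points, then $\delta(W_A)\geq N\log2$.
 \item[(ii)] If $X=\HH^{n+1}$ and $2\leq n\leq6$, then $\delta(W_A)\geq\gamma_n\mathcal H^{n-1}(\partial\sigma)$, where $\gamma_n>0$ depends only on $n$.
\end{enumerate}
\end{theorem}

By the Hamiltonian constraint, $K\geq-1$ says that the energy density is nonnegative. Part (i) and \eqref{eq:gap-excess} therefore prove \eqref{eq:HPS} with arbitrary such matter and arbitrary topology. We do not determine the best constant in (ii), and we do not treat time-dependent states.

We now describe the proof of Theorem~\ref{thm:main}. For $0<c<1$, we remove a set $U$ from $W_A$ so as to minimize
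\[
 (\text{area of the new cross-section})-c\,(\text{area of the wall removed with }U).
\]
The minimality of $W$ makes this functional coercive, and the argument of \cite{Li} shows that minimizers are bounded. If $s(c)$ is the area of the wall removed by a minimizer, then
\[
 \delta(W_A)\geq\int_0^1s(c)\,dc.
\]
It remains to show that $s(c)$ grows at least as fast as on the catenoid. In $\mathbb R^3$, stable capillary surfaces are disks and a constant normal variation is optimal \cite{EK}. Neither fact is available in $\HH^3$. We show instead that our capillary surfaces are absolutely area-minimizing, which gives the sharp isoperimetric inequality for every topology. We then vary them with a speed depending on the distance to the boundary. This use of parallel curves is classical in the study of stable surfaces; see \cite{Castillon}. The passage from the second variation to a monotone quantity follows \cite{EK}.

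Section~\ref{sec:preliminaries} constructs the capillary minimizers. Section~\ref{sec:inequality} proves the inequality, and Section~\ref{sec:rigidity} treats the case of equality. Section~\ref{sec:other} proves Theorem~\ref{thm:other}, by Toponogov comparison and by compactness.

\section{Preliminaries}
\label{sec:preliminaries}

We write $\Tr$ for the trace on $S$, and we use the standard facts on sets of finite perimeter from \cite{Maggi}. The first lemma holds in any $X$.

\begin{lemma}
\label{lem:basic}
The following assertions hold.
\begin{enumerate}
 \item[(i)] If $u\in BV(X)$ has compact support in $B_r$, then
 $P(E;B_r)-|D(\chi_E+u)|(B_r)\leq\delta(E)$.
 \item[(ii)] If $V$ has finite volume and is contained in $W$ or in $X\setminus\overline W$, then
 \begin{equation}
  \int_S\Tr\chi_V\leq P(V;X\setminus S).
  \label{eq:wall}
 \end{equation}
 \item[(iii)] If $\sigma$ is compact, then $\delta(W_A)+\delta(W_B)\leq2|\sigma|$.
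\end{enumerate}
\end{lemma}

\begin{proof}
For $0<t<1$, the set $\{\chi_E+u>t\}$ agrees with $E$ outside the support of $u$. The coarea formula gives (i).

For bounded $V$, inequality \eqref{eq:wall} follows by comparing $W$ with $W\triangle V$. In general, apply it to $V\cap B_{r_j}$, where $r_j\to\infty$ and $\mathcal H^n(V\cap\partial B_{r_j})\to0$.

Finally, let $E$ and $F$ be bounded modifications of $W_A$ and $W_B$. For large $r$, part (i) applied to $W$ gives
\[
 P(E;B_r)+P(F;B_r)\geq P(W;B_r)=P(W_A;B_r)+P(W_B;B_r)-2|\sigma|.
\]
This proves (iii).
\end{proof}

We next record the properties of the model. Define $p=m/m'$, so that
\begin{equation}
 \frac1{p(\rho)}=\frac{\rho+2\pi}{\rho^2+4\pi\rho}+\frac1{\rho+2\pi}.
 \label{eq:p}
\end{equation}
For $a>0$ and $0\leq c<1$, let $\rho_a(c)\geq a$ be determined by
\[
 m(\rho_a(c))\sqrt{1-c^2}=m(a).
\]

\begin{lemma}
\label{lem:Phi}
The function $p$ is strictly increasing and strictly concave, with $p(0+)=0$, and
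\begin{equation}
 \Phi(a)=\int_0^1\frac{p(\rho_a(c))}{1+c}\,dc.
 \label{eq:Phi-alt}
\end{equation}
The function $\Phi$ is strictly increasing, while $\Phi(a)/a$ decreases strictly from $\infty$ to $1-\kappa$.
\end{lemma}

\begin{proof}
With $x=1+\rho/(2\pi)$, we have
\[
 p=\pi x-\frac{\pi}{2\sqrt2}\left(\frac1{\sqrt2x-1}+\frac1{\sqrt2x+1}\right).
\]
This gives the assertions on $p$. The substitution $\rho=\rho_a(c)$, for which $d\rho=c\,p\,dc/(1-c^2)$, turns \eqref{eq:Phi} into \eqref{eq:Phi-alt}. Hence $\Phi$ is strictly increasing.

By concavity and \eqref{eq:p}, the function $\rho/p(\rho)$ increases strictly from $1/2$ to $2$. Therefore, for $y>1$,
\[
 \frac{m(a)}{m(ay)}=\exp\left(-\int_1^y\frac{at}{p(at)}\,\frac{dt}{t}\right)
\]
decreases strictly in $a$ from $y^{-1/2}$ to $y^{-2}$. Substitute $\rho=ay$ in \eqref{eq:Phi}. By monotone convergence, $\Phi(a)/a$ decreases strictly from $\infty$ to
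\[
 \int_1^\infty\bigl[(1-y^{-4})^{-1/2}-1\bigr]\,dy=1-\kappa.\qedhere
\]
\end{proof}

From here to the end of Section~\ref{sec:inequality}, we assume the hypotheses of Theorem~\ref{thm:main}. For a bounded modification $\Omega\subset W$ of $W_B$ and $0\leq c<1$, set
\[
 s(\Omega)=\int_S(\Tr\chi_\Omega-\Tr\chi_{W_B}),\qquad
 \J_c(\Omega)=P(\Omega;W)-c\,s(\Omega),\qquad
 J(c)=\inf_\Omega\J_c(\Omega).
\]
The minimality of $\sigma$ says that $P(\Omega;W)\geq a$ for every such $\Omega$. In particular, $J(0)=a$.

\begin{proposition}
\label{prop:existence}
For every $c\in(0,1)$, the infimum $J(c)$ is attained by a set $\Omega_c=W_B\cup U_c$ with $U_c\subset W_A$ bounded. Moreover,
\begin{equation}
 (1-2c)a\leq J(c)\leq a,\qquad \delta(W_A)\geq a-J(c).
 \label{eq:J-bounds}
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1.} We first reduce the problem to sets containing $W_B$. For every competitor $\Omega$,
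\[
 \J_c(\Omega\cup W_B)+\J_c(\Omega\cap W_B)\leq\J_c(\Omega)+\J_c(W_B).
\]
Since $s(\Omega\cap W_B)\leq0$, we have $\J_c(\Omega\cap W_B)\geq a=\J_c(W_B)$. Hence $\J_c(\Omega\cup W_B)\leq\J_c(\Omega)$.

Let $\mathcal U$ be the class of sets $U\subset W_A$ of finite volume and finite perimeter, bounded or not. For $U\in\mathcal U$, write
\[
 \rho(U)=P(W_A\setminus U;W),\qquad s(U)=\int_S\Tr\chi_U,\qquad F(U)=\rho(U)-c\,s(U).
\]
For bounded $U$, we have $F(U)=\J_c(W_B\cup U)$. It suffices to find a bounded minimizer of $F$ in $\mathcal U$.

\medskip
\emph{Step 2.} We next prove existence in $\mathcal U$. By \eqref{eq:wall},
$s(U)\leq P(U;W)\leq\rho(U)+a$. Therefore
\begin{equation}
 F(U)\geq(1-c)\rho(U)-ca,\qquad P(U;\HH^3)\leq2\bigl(\rho(U)+a\bigr).
 \label{eq:coercive}
\end{equation}
Recall that $|V|^{2/3}\leq C\,P(V;\HH^3)$ for sets $V\subset\HH^3$ of finite volume. Thus a minimizing sequence $U_j$ has bounded volume and perimeter. A subsequence converges in $L^1_{\mathrm{loc}}$ to some $U\in\mathcal U$.

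Let $B_r\supset\sigma$, and let $S_A$ be the part of $S$ adjacent to $W_A$. For $V\in\mathcal U$ and almost every $r$, we have $F(V)=F_r(V)+T_r(V)$, where
\begin{align*}
 F_r(V)&=(1-c)P(W_A\setminus V;W\cap B_r)+c\,P(W_A\setminus V;B_r)-c\,|S_A\cap B_r|,\\
 T_r(V)&=P(V;W\setminus\overline{B_r})-c\,s(V\setminus B_r).
\end{align*}
This is the decomposition used in \cite{Li}, and it shows that $F_r$ is lower semicontinuous. Put $A_V(r)=\mathcal H^2(V\cap\partial B_r)$. Applying \eqref{eq:wall} to $V\setminus B_r$ gives
\begin{equation}
 T_r(V)\geq(1-c)P(V;W\setminus\overline{B_r})-c\,A_V(r).
 \label{eq:tail}
\end{equation}
By Fatou's lemma and the volume bound, $\liminf_jA_{U_j}(r)$ is integrable in $r$. Hence, for every $\varepsilon>0$, there are arbitrarily large $r$ for which it is less than $\varepsilon$. For such $r$, we obtain $F_r(U)\leq\inf F+\varepsilon$. Letting $r\to\infty$ and $\varepsilon\to0$ shows that $U$ minimizes $F$.

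\medskip
\emph{Step 3.} We now show that $U$ is bounded. For almost every large $r$,
\[
 F(U)\leq F(U\cap B_r)=F_r(U)+A_U(r).
\]
Thus $T_r(U)\leq A_U(r)$. Together with \eqref{eq:tail} and \eqref{eq:wall}, this gives
\[
 P(U\setminus B_r;\HH^3)\leq2P(U\setminus B_r;W)\leq\frac4{1-c}A_U(r).
\]
The function $v(r)=|U\setminus B_r|$ satisfies $v'=-A_U$. The isoperimetric inequality therefore yields $v^{2/3}\leq-C_cv'$. It follows that $v$ vanishes for large $r$. We set $U_c=U$.

The bounds on $J(c)$ follow from \eqref{eq:coercive}, from $\rho(U_c)\geq a$, and from $F(\varnothing)=a$. Finally, removing $U_c$ lowers the perimeter of $W_A$ by
\[
 a+s(U_c)-\rho(U_c)\geq a-J(c).\qedhere
\]
\end{proof}

Set $\Sigma_c=\overline{\partial\Omega_c\cap W}$. In dimension three, minimizers of the capillary energy have no singular points; see \cite{Taylor} and \cite[Theorem~1.1]{CEL}. Thus $\Sigma_c$ is a compact smooth embedded minimal surface with boundary on $S$. If $\nu$ and $\nu_S$ are the outward normals of $\Omega_c$ and $W$, then
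\[
 \langle\nu,\nu_S\rangle=-c\quad\text{on }\partial\Sigma_c.
\]
We have $|\Sigma_c|\geq a$. Every component of $\Sigma_c$ has nonempty boundary, because $\HH^3$ contains no closed minimal surface.

\begin{proposition}
\label{prop:isoperimetric}
Let $\Sigma$ be a component of $\Sigma_c$, with area $\rho$ and boundary length $L$. Then
\begin{equation}
 L^2\geq\rho^2+4\pi\rho.
 \label{eq:isoperimetric}
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1.} We show that $\Sigma$ minimizes mass in $\HH^3$. Let $T$ be a compactly supported integral current with $\partial T=\partial[\Sigma]$. Then $T-[\Sigma]=\partial[u]$ for a compactly supported integer-valued function $u\in BV(\HH^3)$. Put
\[
 R=[\Sigma_c]+\partial[u],\qquad\text{so that}\qquad
 \mathbf M(R)\leq|\Sigma_c|-|\Sigma|+\mathbf M(T).
\]
Let $u^-$ and $u^+$ be the traces of $u$ on $S$ from $W$ and from its exterior. Then
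\[
 \mathbf M(R)=|D(\chi_{\Omega_c}+u)|(W)+\int_S|u^--u^+|+|Du|(\HH^3\setminus\overline W).
\]
By \eqref{eq:wall} and the coarea formula, the last term is at least $\int_S|u^+|$. The set $\Omega'=W\cap\{\chi_{\Omega_c}+u\geq1\}$ satisfies $|\chi_{\Omega'}-\chi_{\Omega_c}|\leq|u|$. Hence
\[
 \mathbf M(R)\geq P(\Omega';W)+\int_S|u^-|
 \geq P(\Omega';W)+|s(\Omega')-s(\Omega_c)|\geq|\Sigma_c|,
\]
where the last step uses $\J_c(\Omega')\geq\J_c(\Omega_c)$. Thus $|\Sigma|\leq\mathbf M(T)$.

\medskip
\emph{Step 2.} By Reshetnyak's theorem \cite{Reshetnyak}, a closed curve of length $\lambda$ in $\HH^3$ is the boundary curve of a $1$-Lipschitz map from a convex domain in $\HH^2$ with perimeter $\lambda$. It therefore bounds a current of mass at most $g(\lambda)=\sqrt{\lambda^2+4\pi^2}-2\pi$. The function $g$ is convex and vanishes at zero, so it is superadditive. Filling the components of $\partial\Sigma$ separately and using Step~1, we obtain $\rho\leq g(L)$. This is \eqref{eq:isoperimetric}.
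\end{proof}

\section{Proof of the inequality}
\label{sec:inequality}

Let $\Sigma$ be a union of components of $\Sigma_c$. Denote its second fundamental form by $h$, its Gauss curvature by $K$, and the geodesic curvature of its boundary by $k$. By Lemma~\ref{lem:variation}, the second variation of $\J_c$ is
\begin{equation}
 Q(f)=\int_\Sigma\bigl(|\nabla f|^2+(2-|h|^2)f^2\bigr)+\int_{\partial\Sigma}kf^2.
 \label{eq:Q}
\end{equation}

\begin{lemma}
\label{lem:test}
Let $\Sigma$ be a component of $\Sigma_c$, with area $\rho$ and boundary length $L$. There is a Lipschitz function $f$ on $\Sigma$ such that $f=1$ on $\partial\Sigma$ and
\[
 Q(f)\leq\frac{L^2}{p(\rho)}.
\]
The inequality is strict unless $\Sigma$ is a totally geodesic round disk.
\end{lemma}

\begin{proof}
Let $d$ be the intrinsic distance to $\partial\Sigma$, let $r=\max d$, and put
\[
 f=\phi(d),\qquad \phi(t)=\frac{\cosh(r-t)}{\cosh r}.
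\]
Let $\ell(t)$ be the length of $\{d=t\}$, and set
\[
 \omega(t)=\int_{\partial\Sigma}k+\int_{\{d<t\}}K.
\]
The Gauss--Bonnet theorem gives $\omega(r)=2\pi\chi(\Sigma)\leq2\pi$. By Lemma~\ref{lem:parallel}, $\omega\,dt\leq-d\ell$ as measures on $(0,r)$. Since $(\phi^2)'\leq0$ and $\phi'(r)=0$, two integrations by parts yield
\begin{align*}
 \int_\Sigma Kf^2+\int_{\partial\Sigma}kf^2
 &=\omega(r)\phi(r)^2-\int_0^r(\phi^2)'\omega\,dt\\
 &\leq\frac{2\pi}{\cosh^2r}+\int_{(0,r)}(\phi^2)'\,d\ell\\
 &=\frac{2\pi}{\cosh^2r}+2L\tanh r-\int_0^r(\phi^2)''\ell\,dt.
\end{align*}
The Gauss equation gives $2-|h|^2=3+K-\frac12|h|^2$. Moreover,
\[
 (\phi')^2+3\phi^2-(\phi^2)''=\phi^2-(\phi')^2=\frac1{\cosh^2r},\qquad\int_0^r\ell\,dt=\rho.
\]
Writing $\tau=\tanh r$ and maximizing in $\tau$, we conclude that
\[
 Q(f)+\frac12\int_\Sigma|h|^2f^2\leq(\rho+2\pi)(1-\tau^2)+2L\tau
 \leq\rho+2\pi+\frac{L^2}{\rho+2\pi}.
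\]
By \eqref{eq:isoperimetric} and \eqref{eq:p}, the right-hand side is at most $L^2/p(\rho)$.

If $Q(f)=L^2/p(\rho)$, then $h=0$ and equality holds in \eqref{eq:isoperimetric}. Thus $\Sigma$ is an isoperimetric domain in a totally geodesic plane, and hence a round disk.
\end{proof}

The function $J$ is an infimum of affine functions, so it is concave on $[0,1)$. It is continuous at zero by \eqref{eq:J-bounds}. Define
\[
 s(c)=-J'(c+),\qquad\rho(c)=J(c)+c\,s(c).
\]
The function $s$ is nondecreasing, and $d\rho=c\,ds$ as measures. At every point of differentiability of $J$, we have $s(c)=s(\Omega_c)\geq0$ and $\rho(c)=|\Sigma_c|\geq a$.

\begin{proposition}
\label{prop:differential}
For almost every $c\in(0,1)$,
\begin{equation}
 s'(c)\geq\frac{p(\rho(c))}{1-c^2},
 \label{eq:differential}
\end{equation}
and the inequality is strict unless $\Sigma_c$ is a single totally geodesic round disk.
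\end{proposition}

\begin{proof}
Fix a point $c$ at which $s$ is differentiable. Let $\Sigma^i$ be the components of $\Sigma_c$, with areas $\rho_i$ and boundary lengths $L_i$. Let $f_i$ be given by Lemma~\ref{lem:test}. Define
\[
 f=\frac{p(\rho_i)}{L_i}f_i\quad\text{on }\Sigma^i,\qquad \Pi=\sum_ip(\rho_i).
\]
Then $\int_{\partial\Sigma_c}f=\Pi$ and $Q(f)\leq\Pi$. Lemma~\ref{lem:Phi} gives $\Pi\geq p(\rho(c))$, with equality only if $\Sigma_c$ is connected.

Let $\tilde f$ be smooth and equal to $f$ on $\partial\Sigma_c$, and let $\Omega^\varepsilon$ be the variation with normal speed $\tilde f$ from Lemma~\ref{lem:variation}. Taking $\varepsilon=\eta/\sqrt{1-c^2}$, we obtain
\begin{align*}
 J(c+\eta)&\leq\J_c(\Omega^\varepsilon)-\eta\,s(\Omega^\varepsilon)\\
 &=J(c)-\eta\,s(c)-\frac{\eta^2}{1-c^2}\Bigl(\Pi-\frac12Q(\tilde f)\Bigr)+o(\eta^2).
\end{align*}
On the other hand, $J(c+\eta)=J(c)-\eta\,s(c)-\frac12\eta^2s'(c)+o(\eta^2)$. Letting $\tilde f\to f$ in $H^1$ gives
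\[
 (1-c^2)s'(c)\geq2\Pi-Q(f)\geq\Pi\geq p(\rho(c)).
\]
The assertion on strictness follows from Lemma~\ref{lem:test}.
\end{proof}

\begin{proof}[Proof of the inequalities in Theorem~\ref{thm:main}]
The function $\log m(\rho(c))$ is nondecreasing. By \eqref{eq:differential}, its derivative is at least $c/(1-c^2)$ almost everywhere. Since $\rho(0+)\geq a$, it follows that
\begin{equation}
 \rho(c)\geq\rho_a(c).
 \label{eq:rho-comparison}
\end{equation}
Because $p$ is increasing and $s(0+)\geq0$, a second application of \eqref{eq:differential} gives
\begin{equation}
 s(c)\geq s_a(c):=\int_0^c\frac{p(\rho_a(t))}{1-t^2}\,dt.
 \label{eq:s-comparison}
\end{equation}
Let $c\uparrow1$ in \eqref{eq:J-bounds}. By Fubini's theorem and \eqref{eq:Phi-alt},
\begin{equation}
 \delta(W_A)\geq\int_0^1s(c)\,dc\geq\int_0^1s_a(c)\,dc=\Phi(a).
 \label{eq:chain}
\end{equation}
This proves \eqref{eq:main}. The same bound holds for $W_B$, so Lemma~\ref{lem:basic}(iii) yields $\Phi(a)\leq a$. Lemma~\ref{lem:Phi} now gives $a\geq a_*$, $\Phi(a)\geq\Phi(a_*)=a_*$, and $\Phi(a)>(1-\kappa)a$.
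\end{proof}

\section{Rigidity and sharpness}
\label{sec:rigidity}

We first compute the model. Fix a geodesic in $\HH^3$. The totally geodesic planes orthogonal to it foliate $\HH^3$, so their unit normal $Z$ is divergence-free. Consider a minimal surface of revolution about this geodesic. Suppose that it meets one of the planes in a circle of radius $R$, at an angle with cosine $c$. The flux across this circle of the Killing field of translations along the axis is
\begin{equation}
 2\pi\sinh R\cosh R\,\sqrt{1-c^2}=\frac{m(\rho)}{2\pi}\sqrt{1-c^2},
 \qquad\rho=2\pi(\cosh R-1).
 \label{eq:flux}
\end{equation}
The flux is the same for all such circles. If it is positive, the surface is part of a catenoid. If the waist disk of this catenoid has area $a$, then $\rho=\rho_a(c)$.

\begin{proposition}
\label{prop:model}
Let $W$ be a solid catenoid whose waist disk $\sigma$ has area $a$, and let $W_A$ be one of the halves cut off by $\sigma$. Then $\sigma$ is a least-area cross-section of $W$, and $\delta(W_A)=\Phi(a)$.
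\end{proposition}

\begin{proof}
Orient $Z$ so that it points into $W_A$ along $\sigma$. Then $c=-\langle Z,\nu_S\rangle$ is positive on the half-catenoid $S_A$ and negative on the other half. The divergence theorem therefore gives $P(\Omega;W)\geq a$ for every bounded modification $\Omega\subset W$ of $W_B$.

Applied between two slices, the divergence theorem also gives $d\rho=c\,dA_S$. Hence
\[
 \int_{S_A}(1-c)\,dA_S=\int_a^\infty\Bigl(\frac1c-1\Bigr)d\rho=\Phi(a).
\]
Removing the part of $W_A$ between $\sigma$ and a slice lowers the perimeter by the integral of $1-c$ over the removed wall. Thus $\delta(W_A)\geq\Phi(a)$.

Conversely, let $E\triangle W_A\Subset B_r$ with $\sigma\subset B_r$. The flux of $-Z$ through $\partial^*E\cap B_r$ equals its flux through $\partial W_A\cap B_r$. Therefore
\[
 P(E;B_r)\geq a+\int_{S_A\cap B_r}c\,dA_S\geq P(W_A;B_r)-\Phi(a).\qedhere
\]
\end{proof}

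\begin{proof}[Proof of the equality statement in Theorem~\ref{thm:main}]
Proposition~\ref{prop:model} gives the converse assertion. Suppose that $\delta(W_A)=\Phi(a)$. Then \eqref{eq:s-comparison} and \eqref{eq:chain} give $s=s_a$. By \eqref{eq:differential} and \eqref{eq:rho-comparison}, for almost every $c$,
\[
 p(\rho_a(c))=(1-c^2)s'(c)\geq p(\rho(c))\geq p(\rho_a(c)).
\]
Proposition~\ref{prop:differential} shows that, for almost every $c$, the surface $\Sigma_c$ is a totally geodesic round disk of area $\rho_a(c)$.

Along $\partial\Sigma_c$, the wall $S$ makes a constant angle with this disk. By \eqref{eq:flux}, it is tangent there to a catenoid whose waist disk has area $a$. Two minimal surfaces that are tangent along a curve coincide near it. By analyticity and completeness, the component of $S$ containing $\partial\Sigma_c$ is this catenoid.

Choose such parameters $c_j\downarrow0$. The current $\partial[\Sigma_{c_j}]-\partial[\sigma]$ bounds a region in $S$ of area $s_a(c_j)\to0$. Thus the circles $\partial\Sigma_{c_j}$ converge weakly to $\partial\sigma\neq\varnothing$. Their radii are bounded, so they stay in a compact set. After passing to a subsequence, they lie on one component of $S$ and converge to its waist circle. Hence $\partial\sigma$ is this circle. By the convex hull property, $\sigma$ is the waist disk.
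\end{proof}

\begin{remark}
\label{rem:optimal}
Let $A$ and $B$ be disjoint round disks at infinity. It is well known that $\partial E_{A\cup B}$ is a catenoid when the disks are close, and that it remains so until $I=0$, where it jumps to two planes; see \cite{Zarembo,FGST}. We use this fact only in the present remark. The renormalized area of these surfaces is the limit of area minus boundary length along an exhaustion. Exhausting by the slices above gives $|\partial W_A|-|\partial E_A|=\Phi(a)$, so $S_R-I=2\Phi(a)$. At the transition, $I=0$ forces $a=a_*$. As the disks approach each other, $a\to\infty$ and $I/S_R\to\kappa$. Thus none of the inequalities in \eqref{eq:holographic} can be improved.
\end{remark}

\section{Other dimensions}
\label{sec:other}

\begin{proof}[Proof of Theorem~\ref{thm:other}(i)]
The boundary of $W_A$ consists of disjoint broken geodesics with $N$ corners in total. The interior angle at each corner is $\pi/2$. Let $\Gamma$ be a boundary component with $j\geq1$ corners, and let $G$ be the component of $\overline{W_A}$ containing it. The surface $G$ is noncompact, since otherwise transferring it to $W_B$ would shorten $\sigma$. In particular, $G$ is not a disk. Hence $\Gamma$ lifts to a properly embedded line in the universal cover $\widetilde G$, which we parametrize by arclength $t$.

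\medskip
\emph{Step 1.} We first estimate distances along the lift. The surface $\widetilde G$ is complete and has locally convex boundary. It is therefore an Alexandrov space of curvature at least $-1$; see \cite[Chapter~10]{BBI}. Suppose that $\Gamma(0)$ is not a corner, and put
\[
 d(t)=\operatorname{dist}_{\widetilde G}(\Gamma(0),\Gamma(t)),\qquad y=\cosh d,\qquad z=y+y'>0.
\]
Toponogov's theorem gives $y''\leq y$ on each edge, in the sense of distributions. Thus $e^{-t}z$ is nonincreasing on each edge.

At a corner $\Gamma(t_i)$, choose a shortest path to $\Gamma(0)$. Let $\alpha\in[0,\pi/2]$ be its angle with the incoming edge. The first variation inequality gives $d'(t_i-)\geq\cos\alpha$ and $d'(t_i+)\leq-\sin\alpha$. With $\tau_i=\tanh d(t_i)$, we obtain
\[
 \frac{z(t_i+)}{z(t_i-)}\leq\frac{1-\tau_i\sin\alpha}{1+\tau_i\cos\alpha}\leq\frac1{1+\tau_i},
\]
because $1-\cos\alpha\leq\sin\alpha$. Since $z(0)=1$,
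\begin{equation}
 y'+y\leq e^t\prod_{0<t_i<t}\frac1{1+\tau_i}.
 \label{eq:z}
\end{equation}

\medskip
\emph{Step 2.} We next shorten $\Gamma$. Fix $\varepsilon\in(0,1)$.

Suppose that $\Gamma$ is not closed. Choose $\Gamma(0)$ so far before the first corner that $\tau_i\geq1-\varepsilon$ for all $i$. Integrating \eqref{eq:z} and using $e^d\leq2y$ gives
\[
 \liminf_{t\to\infty}\,(t-d(t))\geq j\log(2-\varepsilon).
\]
Thus a long subarc of $\Gamma$ is homotopic, with fixed endpoints, to a path that is shorter by at least $j\log(2-\varepsilon)-\varepsilon$.

Suppose that $\Gamma$ is closed and has length $\ell$. Since $d(t)\to\infty$, we have $\tau_i\to1$. By \eqref{eq:z},
\[
 y'+y\leq Ce^{\lambda t},\qquad\lambda=1-\frac j\ell\log(2-\varepsilon).
\]
Because $y$ is unbounded, $\lambda>0$. Hence $d(t)\leq\lambda t+C'$. For large $k$, the $k$-fold cover of $\Gamma$ is therefore homotopic to a loop of length at most $k\bigl(\ell-j\log(2-\varepsilon)+\varepsilon\bigr)$.

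\medskip
\emph{Step 3.} Orient $\Gamma$ as part of $\partial W_A$. Each homotopy defines a compactly supported function of bounded variation whose boundary is the new curve minus the old one. In the closed case, divide this function by $k$. Let $u$ be the sum of these functions over all components with corners. For large $r$,
\[
 |D(\chi_{W_A}+u)|(B_r)\leq P(W_A;B_r)-N\log(2-\varepsilon)+N\varepsilon.
\]
Apply Lemma~\ref{lem:basic}(i) and let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:other}(ii)]
Consider a sequence of minimal partitions $W^j=W_A^j\sqcup W_B^j$ such that a fixed point $o$ belongs to $\partial\sigma^j$ for every $j$. Since $n\leq6$, the compactness and regularity theorems for perimeter minimizers give a subsequence along which the walls $S^j$ converge locally smoothly, with multiplicity one, to the boundary of a minimizer $W$. After straightening the walls, we apply the compactness theorem and the boundary $\varepsilon$-regularity theorem of \cite[Sections~2 and~3]{DM}. The sets $W_A^j$ subconverge in $L^1_{\mathrm{loc}}$ to a set $W_A$ defining a minimal partition of $W$. Its cross-section $\sigma$ has no singular points \cite{Gruter}, so $\sigma^j\to\sigma$ locally in $C^1$ up to the boundary, with multiplicity one. In particular, $o\in\partial\sigma$.

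Because $\HH^{n+1}$ is homogeneous, this compactness gives constants $C,\varepsilon>0$ with the following properties, for every minimal partition and every $o\in\partial\sigma$.
\begin{enumerate}
 \item[(a)] $\mathcal H^{n-1}(\partial\sigma\cap B_2(o))\leq C$.
 \item[(b)] A modification compactly supported in $B_1(o)$ lowers the perimeter of $W_A$ by at least $\varepsilon$.
\end{enumerate}
Property (a) follows from the $C^1$ convergence. If (b) failed along a sequence with $\varepsilon\to0$, the limit $W_A$ would minimize perimeter in $B_1(o)$. This is impossible, since its tangent cone at $o$ is a quarter-space.

Choose a maximal subset $\{o_i\}$ of $\partial\sigma$ with mutual distances at least $2$. The balls $B_1(o_i)$ are disjoint, and the balls $B_2(o_i)$ cover $\partial\sigma$. Performing any finite number of the modifications in (b) gives
\[
 \delta(W_A)\geq\varepsilon\,\#\{o_i\}\geq\frac\varepsilon C\,\mathcal H^{n-1}(\partial\sigma).\qedhere
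\]
\end{proof}

\appendix

\section*{Appendix}
\setcounter{section}{1}
\setcounter{theorem}{0}
\setcounter{equation}{0}

We collect the two classical facts used in Section~\ref{sec:inequality}. Let $\mu$ be the outward conormal of $\partial\Sigma_c$ in $\Sigma_c$, let $\bar\mu$ be a unit conormal in $S$, and let $T$ be a unit tangent. Our conventions are
\[
 h=\langle\bar\nabla\nu,\cdot\rangle,\qquad h_S=\langle\bar\nabla\nu_S,\cdot\rangle,\qquad k=\langle\bar\nabla_T\mu,T\rangle.
\]

\begin{lemma}
\label{lem:variation}
For every $f\in C^\infty(\Sigma_c)$, there is a family $\Omega^\varepsilon\subset W$ of bounded modifications of $\Omega_c$ such that
\[
 s(\Omega^\varepsilon)=s(\Omega_c)+\frac{\varepsilon}{\sqrt{1-c^2}}\int_{\partial\Sigma_c}f+O(\varepsilon^2),\qquad
 \J_c(\Omega^\varepsilon)=\J_c(\Omega_c)+\frac{\varepsilon^2}2Q(f)+o(\varepsilon^2).
\]
\end{lemma}

\begin{proof}
Since $\Sigma_c$ is transverse to $S$, there is a compactly supported vector field tangent to $S$ whose normal component along $\Sigma_c$ is $f$. Let $\Omega^\varepsilon$ be the image of $\Omega_c$ under its flow. We have $\nu_S=\sqrt{1-c^2}\,\mu-c\,\nu$, so the contact curve moves in $S$ with normal speed $f/\sqrt{1-c^2}$. This gives the first expansion.

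The first variation of $\J_c$ vanishes. By \cite{RS}, the second variation is
\[
 \int_{\Sigma_c}\bigl(|\nabla f|^2-(|h|^2+\operatorname{Ric}(\nu,\nu))f^2\bigr)
 -\int_{\partial\Sigma_c}\frac{h_S(\bar\mu,\bar\mu)+c\,h(\mu,\mu)}{\sqrt{1-c^2}}f^2.
\]
Here $\operatorname{Ric}(\nu,\nu)=-2$. Since $S$ and $\Sigma_c$ are minimal,
\[
 -h_S(\bar\mu,\bar\mu)=h_S(T,T)=\sqrt{1-c^2}\,k+c\,h(\mu,\mu).
\]
Thus the second variation equals \eqref{eq:Q}.
\end{proof}

\begin{lemma}
\label{lem:parallel}
Let $\Sigma$ be a compact connected smooth oriented Riemannian surface with nonempty boundary. In the notation of the proof of Lemma~\ref{lem:test}, the function $\ell$ has bounded variation, $\ell(0+)=L$, and $d\ell\leq-\omega\,dt$ on $(0,r)$.
\end{lemma}

\begin{proof}
We use the theorem of Fiala and Hartman on parallel curves; see \cite{Hartman} and \cite[Chapter~4]{SST}. It states that $\ell$ is the sum of an absolutely continuous function and a nonincreasing function. It also states that, for almost every $t$, the set $\Sigma^t=\{d\geq t\}$ is a surface with piecewise smooth boundary and
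\[
 \ell'(t)\leq-2\pi\chi(\Sigma^t)+\int_{\Sigma^t}K.
\]
For such $t\in(0,r)$, every component of $\{d\leq t\}$ meets $\partial\Sigma$. Since $\Sigma$ is connected, it also meets $\partial\Sigma^t$. Each component therefore has at least two boundary curves, and hence nonpositive Euler characteristic. Thus $\chi(\Sigma^t)\geq\chi(\Sigma)$. The Gauss--Bonnet theorem on $\Sigma$ now gives $\ell'(t)\leq-\omega(t)$.
\end{proof}

\end{document}
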